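\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{assumptions}{Standing Assumptions}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Ham}{Ham}
\newcommand{\cHam}{\overline{\Ham}}
\newcommand{\Gmin}{G_{\min}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
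\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\title{Automatic Continuity for Symplectic, Contact and Volume-Preserving Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any closed group of homeomorphisms of a manifold that contains the Hamiltonian, exact volume-preserving or contact diffeomorphisms. We prove that for every homomorphism $\phi$ from $G$ to a separable group, the map $g\mapsto\phi(ghg^{-1})$ is continuous whenever $h$ lies in the smallest nontrivial normal subgroup of $G$. No fragmentation or perfectness is assumed of $G$. It follows that the only obstruction to automatic continuity for the group of Hamiltonian homeomorphisms of a closed symplectic manifold is its largest proper quotient. On closed surfaces, where automatic continuity is known to fail, we show that every homomorphism with dense image in a Polish group is continuous modulo the center. An example on the sphere shows that the central error cannot be split off.
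\end{abstract}

\section{Introduction}

How badly can a homomorphism out of a group of homeomorphisms fail to be continuous? Often it cannot fail at all. A topological group has the \textbf{automatic continuity property} if all of its homomorphisms to separable groups are continuous. This holds for the homeomorphism groups of the Cantor set and the line \cite{RS}, of compact manifolds \cite{Ros,Mann16}, and of certain noncompact manifolds \cite{Mann24}. Bestvina, Domat and Rafi \cite{BDR} determined the stable surfaces for which it holds, and organized the known proofs into a five step program intended for other groups of transformations as well.

That program asks three things of a group. Its elements should break into pieces of small support, the pieces should be products of commutators, and it should be able to stretch small sets over large ones. A group that preserves a geometric structure may offer none of these. An invariant volume forbids stretching. Area-preserving homeomorphisms of a disk need not be products of commutators \cite{CHS}. In higher dimensions, Hamiltonian homeomorphisms are defined only as uniform limits, so there is no Hamiltonian function to cut off. In this paper we prove an automatic continuity theorem that needs none of the three.

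Throughout, $M$ is a connected manifold without boundary, of dimension $d\geq2$, with a symplectic form, a volume form or a cooriented contact structure. Let $\cD(M)$ be the group generated by the smooth isotopies that preserve the structure and are compactly supported in coordinate balls. In the symplectic case this is the group $\Ham(M)$ of compactly supported Hamiltonian diffeomorphisms. Every group $G$ with $\cD(M)\subset G\subset\Homeo(M)$ has a smallest nontrivial normal subgroup $\Gmin$, namely the normal closure of $[\cD(M),\cD(M)]$ (Lemma~\ref{lem:min}). Topological groups are Hausdorff, and $\Homeo(M)$ has the compact-open topology.

\begin{mainthm}\label{thm:A}
Let $G$ be a closed subgroup of $\Homeo(M)$ containing $\cD(M)$, and let $\phi$ be a homomorphism from $G$ to a separable group $H$. Then for every $h\in\Gmin$ the map
\[
G\to H,\qquad g\mapsto\phi(ghg^{-1})
\]
is continuous.
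\end{mainthm}

For Polish $H$, the content of the theorem is that if $g_i\to1$ and $\phi(g_i)$ converges, then the limit commutes with $\phi(\Gmin)$.

\begin{example} Theorem~\ref{thm:A} applies to each of the following.
\begin{enumerate}
\item The group $\cHam(M)$ of \textbf{Hamiltonian homeomorphisms}, that is, the closure of $\Ham(M)$, and the group of symplectic homeomorphisms \cite{OM}, in every dimension.
\item The group of contact homeomorphisms, that is, the closure of the group of contact diffeomorphisms.
\item The group of all homeomorphisms, and the group of area-preserving ones, of any orientable surface. The surface may be of infinite type and need not be stable.
\end{enumerate}
\end{example}

The first application reduces automatic continuity to a question with no topology on the source.

\begin{mainthm}\label{thm:B}
Let $M$ be closed and let $G$ be the closure of $\cD(M)$. Then $G$ has automatic continuity if and only if the abstract group $G/\Gmin$ has no nontrivial homomorphism to a separable group. In particular, if $\cHam(M)$ is simple, then it has automatic continuity.
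\end{mainthm}

The ``if'' direction holds for every $G$ as in Theorem~\ref{thm:A}, so every such $G$ that is simple has automatic continuity. Taking $G=\Homeo_0(M)$ recovers the theorems of Rosendal and Mann for closed orientable smooth manifolds.

For a closed surface $\Sigma$ with an area form, Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CHMSS1} showed that $\cHam(\Sigma)$ is not perfect. Since its commutator subgroup is dense, it has discontinuous homomorphisms to abelian groups; see \cite{CHMSS2} for examples related to the Calabi invariant. We show that in fact every discontinuity is central.

\begin{mainthm}\label{thm:C}
Let $\Sigma$ be a closed surface with an area form, and let $\phi:\cHam(\Sigma)\to H$ be a homomorphism with dense image in a Polish group. Then the induced homomorphism to $H/Z(H)$ is continuous.
\end{mainthm}

One might guess from this that $\phi$ is a continuous homomorphism multiplied by a homomorphism into the center. That is false. Recall that $\cHam(S^2)$ is the group of all homeomorphisms of the sphere that preserve area and orientation.

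\begin{mainthm}\label{thm:D}
There is a homomorphism from $\cHam(S^2)$ to a Polish group $H$ whose restriction to $\Ham(S^2)$ is discontinuous in the $C^0$ topology. It is not the product of a continuous homomorphism and a homomorphism into $Z(H)$.
\end{mainthm}

These results have the following consequences for actions.

\begin{cor}\label{cor:actions}
Let $G$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}[(i)]
\item If $G$ acts by homeomorphisms on a compact metric space, and no nontrivial homeomorphism commutes with the action of $\Gmin$, then the action is continuous.
\item A unitary representation of $G$ on a separable Hilbert space that is irreducible on $\Gmin$ is continuous as a projective representation.
\end{enumerate}
For $G=\cHam(\Sigma)$, both statements hold with $G$ in place of $\Gmin$.
\end{cor}

Theorem~\ref{thm:B} does not by itself decide automatic continuity for $\cHam(M)$ when $d\geq4$, because we do not determine the quotient. Nor do our methods show that Theorem~\ref{thm:C} holds in those dimensions.

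\begin{question}
Does Theorem~\ref{thm:C} hold for every closed symplectic manifold?
\end{question}

The Baire category and commutator arguments of Section~\ref{sec:background} are adapted from \cite{RS,Ros,Mann16,BDR}. The diagonal argument along nested subgroups is in the spirit of \cite{HHLS}. Automatic continuity in the presence of an invariant measure was known for groups of measurable transformations \cite{KiT,BBM}, where maps can be cut and pasted freely. Our permutations of cubes go back to Katok \cite{Kat}. Lemma~\ref{lem:code} is a free group version of a locally decodable code in the sense of Katz and Trevisan \cite{KaT}; a different kind of code in free groups is studied in \cite{CDL}. Theorem~\ref{thm:D} relies on the quasimorphisms of \cite{CHMSS1}, and exploits the decay of their defects as in \cite{CHMSS2}.

\subsection{The Five Steps}

Call $g\in G$ \emph{short} if $\phi(g)$ is close to the identity. We study sequences that tend to the identity in $G$ and whose images converge, and we try to show that their terms are short, up to factors supported far away. Unlike the proofs cited above, ours does not pass through the Steinhaus property. The work takes place in a coordinate cube that is cut, again and again, into congruent subcubes separated by thin walls.

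\textbf{Step 1: Fragmentation.} We do not know how to fragment an element $f$ of $G$. However, if $f$ is close to the identity and $h$ is smooth, then we can fragment $[f,h]$. This is the reason that Theorem~\ref{thm:A} is a statement about conjugation.

\textbf{Step 2: Finding Commutators.} Two kinds of maps are short because they are commutators in commuting subgroups. These are the small maps supported in the walls, and the maps that permute neighboring subcubes.

\textbf{Step 3: Diagonalization.} A small map that looks the same on all the subcubes of a given size is short.

\textbf{Step 4: Coding.} A small map that looks the same only on neighboring subcubes is also short. We recover it, outside a set of small volume, from three maps as in Step 3. This step replaces the stretching of small sets over large ones.

\textbf{Step 5: Wrapping Up.} A sequence with convergent image almost commutes with all sufficiently short maps. We use this to copy its behavior from one subcube to the neighboring ones, after which Step 4 applies.

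\section{Background on Automatic Continuity}\label{sec:background}

By Guran's theorem \cite[Section 3.4]{AT}, a separable group embeds in a product of second countable groups, and hence in a product of Polish groups. So it suffices to treat Polish targets. In this section $\phi:G\to H$ is an arbitrary homomorphism of Polish groups. We write $[a,b]=aba^{-1}b^{-1}$.

\begin{definition}
For $g\in G$ put $\hat g=(g,\phi(g))\in G\times H$. For a closed subgroup $K<G$, let $\widehat K$ be the closure of $\{\hat g:g\in K\}$. The \textbf{discontinuity group} $N$ is the kernel of the projection $\widehat G\to G$.
\end{definition}

Every element of $N$ is the limit of $\hat g_i$ for some sequence $g_i\to1$. There is a converse.

\begin{lemma}\label{lem:open}
If $g_i\to1$ in a closed subgroup $K$, then $\hat g_i=s_i\nu_i$ with $s_i\to1$ and $\nu_i\in N\cap\widehat K$.
\end{lemma}

\begin{proof}
The projection $\widehat K\to K$ is a continuous surjective homomorphism of Polish groups, so it is open \cite[Theorem 2.3.3]{Gao}. Hence the $g_i$ have lifts $s_i\to1$.
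\end{proof}

We will also use that a homomorphism of Polish groups with analytic graph is continuous \cite[Theorems 9.10 and 14.12]{Kec}.

Fix a bounded left-invariant metric inducing the topology of $\widehat G$, and let $|g|$ be the distance from $\hat g$ to the identity. Then $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$. Call $C\subset G$ \textbf{$\eta$-small} if $|a^{-1}b|<\eta$ for all $a,b\in C$. Since $\widehat G$ is separable, $G$ is a countable union of $\eta$-small sets for each $\eta>0$. Limits and closures in $G$ always refer to its original topology.

\begin{lemma}\label{lem:baire}
If $K<G$ is closed and $\eta>0$, then the closure of $\{g\in K:|g|<\eta\}$ is a neighborhood of the identity in $K$.
\end{lemma}

\begin{proof}
By the Baire category theorem, some $\eta$-small set $C\subset K$ has a point $c$ in the interior of its closure. Now consider $c^{-1}C$.
\end{proof}

\begin{lemma}\label{lem:comm}
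Suppose that $a_m\to1$ and $b_m\to1$, and that $a_m,b_m$ commute with $a_l,b_l$ whenever $l\neq m$. Then $|[a_m,b_m]|\to0$.
\end{lemma}

\begin{proof}
The hypotheses pass to subsequences, so given $\eta>0$ it is enough to find one $m$ with $|[a_m,b_m]|<4\eta$. Using a complete metric on $G$, pass to a subsequence so that $a_S=\prod_{m\in S}a_m$ and $b_S=\prod_{m\in S}b_m$ converge for every $S\subset\N$.

Partition $\N$ into infinite sets $\Lambda_1,\Lambda_2,\dots$. Each $\Lambda_i$ has uncountably many subsets, so it has two distinct subsets $S,S'$ for which $u_i=a_S^{-1}a_{S'}$ satisfies $|u_i|<\eta$. After exchanging them if necessary, choose $m_i\in S'\setminus S$. In the same way find $T,T'\subset\{m_1,m_2,\dots\}$ and $m_i\in T'\setminus T$ so that $v=b_T^{-1}b_{T'}$ satisfies $|v|<\eta$. The only index that occurs in both $u_i$ and $v$ is $m_i$, and it has exponent one in each. Therefore $[a_{m_i},b_{m_i}]=[u_i,v]$.
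\end{proof}

\begin{lemma}\label{lem:nested}
Let $K_1\supset K_2\supset\cdots$ be closed subgroups such that every neighborhood of the identity contains some $K_m$, and let $\eta>0$. If $m$ is large enough, then for every $g\in K_m$ there is $k\in K_{m+1}$ with $|gk|<\eta$.
\end{lemma}

\begin{proof}
Call $m$ bad if the conclusion fails. If $m$ is bad and $C$ is $\eta$-small, then every left coset of $K_m$ contains a left coset of $K_{m+1}$ that misses $C$. Otherwise, pick $c\in C$ in the given coset. For each $g\in K_m$ the coset $cgK_{m+1}$ meets $C$, and so $|gk|<\eta$ for some $k\in K_{m+1}$.

Suppose that infinitely many $m$ are bad, and cover $G$ by $\eta$-small sets $C_1,C_2,\dots$. By the above we can choose nested cosets $c_jK_{m_j}$, with $m_j$ bad, so that the $j$th misses $C_j$ and has diameter less than $1/j$ in a complete metric on $G$. These closed sets have a common point, and it lies in no $C_j$. This is a contradiction.
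\end{proof}

\section{Closed Groups of Homeomorphisms}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}. We need two classical facts about the smooth groups, due to Banyaga, Thurston and Rybicki \cite{Ban78,Ban97,Ryb}.
\begin{itemize}
\item For every open cover of $M$, the group $\cD(M)$ is generated by elements compactly supported in members of the cover.
\item The group $[\cD(M),\cD(M)]$ is simple and nonabelian. It equals $\cD(M)$ when $M$ is closed.
\end{itemize}

\begin{lemma}\label{lem:min}
If $\cD(M)\subset G\subset\Homeo(M)$, then every nontrivial normal subgroup of $G$ contains $[\cD(M),\cD(M)]$.
\end{lemma}

\begin{proof}
Let $k$ be an element of the normal subgroup that moves a ball $U$ off itself. For $a,b\in\cD(U)$ we have $[a,b]=[[a,k],b]$. So the subgroup meets the simple group $[\cD(M),\cD(M)]$ nontrivially.
\end{proof}

\begin{assumptions} The following notation is fixed for the rest of the section.
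\begin{enumerate}[(1)]
\item The group $G$ is as in Theorem~\ref{thm:A}, and $\phi:G\to H$ is a homomorphism to a Polish group. For open $U\subset M$, let $G(U)$ be the closed subgroup of elements that are the identity outside $U$.
\item The cube $(-10,10)^d$, with coordinates $p_1,\dots,p_d$ and the standard structure, is an open subset of $M$. This can be arranged by scaling the form, or by a dilation in the contact case. Put $B=(-1,1)^d$ and $\Omega=(-\frac12,\frac12)^d$.
\item Let $E<G$ consist of the elements that are the identity on $B$. For $g\in G(B)$ put
\[
\|g\|=\inf_{e\in E}|ge|\leq|g|.
\]
This is symmetric and subadditive, because $E$ commutes with $G(B)$.
\end{enumerate}
\end{assumptions}

A \textbf{null sequence} is a sequence $x=(x_i)$ in $G$ that tends to the identity. We identify sequences that eventually agree. Null sequences form a group $\cN$ under termwise multiplication, and $G$ acts on it by conjugation. Let $\cN(U)$ consist of those $x$ for which one compact subset of $U$ contains the support of $x_i$ for all large $i$. Since a homeomorphism close to the identity moves a compact set only slightly,
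\[
\cN(U)\text{ is a normal subgroup of }\cN.
\]
We will use this repeatedly to reorder products. For $x\in\cN(B)$ put $|x|=\limsup|x_i|$ and $\|x\|=\limsup\|x_i\|$.

\begin{definition}
A null sequence is \textbf{fragmentable} if, for every $\rho>0$, it lies in the group generated by the $\cN(U)$ with $U\subset\Omega$ open and of diameter less than $\rho$.
\end{definition}

Most of the work goes into the following statement.

\begin{prop}\label{prop:main}
If $x$ is fragmentable and $\hat x_i$ converges in $\widehat G$, then $\|x\|=0$.
\end{prop}

\subsection{Step 1: Fragmentation}

\begin{lemma}\label{lem:frag}
If $f\in\cN$ and $h\in\cD(\Omega)$, then $[f,h]$ is fragmentable.
\end{lemma}

\begin{proof}
Write $h$ as a product of elements that are compactly supported in open subsets of $\Omega$ of diameter less than $\rho$. If $g$ is compactly supported in $U$, then $[f',g]\in\cN(U)$ for every $f'\in\cN$. The lemma now follows, by induction on the number of factors, from the identity
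\[
[f,gh']=[f,h']\,[h'fh'^{-1},g].\qedhere
\]
\end{proof}

\subsection{Step 2: Finding Commutators}

In Steps 2 through 5 the structure is a symplectic form or a volume form. The contact case is easier and is treated in Section~\ref{ssec:contact}.

Give each coordinate $p_k$ a \emph{partner} $p_{k'}$. In the symplectic case it is the conjugate coordinate, and in the volume case it is any other one. Fix $k$, and let $F$ be a function with compact support in the chart, possibly depending on time. In the symplectic case, the \emph{flow of $F$} means its Hamiltonian flow. In the volume case it means the Hamiltonian flow in the $(p_k,p_{k'})$-plane, with the other coordinates as parameters. Either way the flow lies in $\cD(M)$ and is supported in the support of $F$. Where $F=p_k$, it is a translation at unit speed parallel to the $p_{k'}$-axis.

For an open interval $J\subset(-1,1)$, the sets $B_k(J)=\{p\in B:p_k\in J\}$ are the \textbf{slabs} over $J$. Put
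\[
\delta_k(J)=\sup\{\|x\|:x\in\cN(B_k(J))\}.
\]
We first show that thin slabs are negligible, by sliding their contents out of $B$. The identity we use is a finite form of Anderson's trick \cite{And}.

\begin{lemma}\label{lem:slab}
For all $k$, all $c\in(-1,1)$ and all $\eta>0$, there is an open interval $J\ni c$ with $\delta_k(J)\leq\eta$.
\end{lemma}

\begin{proof}
Suppose not. The translation of $\overline B$ by $t$ in the $p_k$-direction extends to an element of $\cD(M)$ that tends to the identity with $t$. Approximating these maps by means of Lemma~\ref{lem:baire}, we find pairwise disjoint open intervals $J_j$ and elements $u_j\in G$ such that $|u_j|\to0$, such that $u_j(\overline B)\subset(-2,2)^d$, and such that $u_j$ maps $\overline B\cap\{p_k=c\}$ into
\[
A_j=\{p\in(-10,10)^d:p_k\in J_j\}.
\]

Fix $j$. If $J\ni c$ is short enough, then $u_j(B_k(J))\subset A_j$. Choose $x\in\cN(B_k(J))$ with $\|x\|>\eta$, and put $y=u_jxu_j^{-1}$. Cut off the function $p_k$ to get a flow that is supported in $A_j$ and translates the supports of the late terms of $y$ for time $5$. Let $z$ be its time $5/r$ map, with $r\in\N$ so large that $z$ is within $1/j$ of the identity in a fixed metric on $G$. Put
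\[
X=y\,(zyz^{-1})\cdots(z^{r-1}yz^{1-r})\in\cN(A_j).
\]
Then $X\,(z^ryz^{-r})=y\,(zXz^{-1})$, and so
\[
y=w\,[X,z],\qquad\text{where}\quad w=X(z^ryz^{-r})X^{-1}.
\]
The late terms of $w$ are supported outside $[-2,2]^d$, so the late terms of $u_j^{-1}wu_j$ lie in $E$. It follows that
\[
\eta<\|x\|\leq2|u_j|+|[X,z]|.
\]
Let $b_j=z$. Let $a_j$ be a term of $X$ that is supported in $A_j$, lies within $1/j$ of the identity, and satisfies $\eta<2|u_j|+|[a_j,b_j]|$. Since the $A_j$ are disjoint, this contradicts Lemma~\ref{lem:comm}.
\end{proof}

\begin{lemma}\label{lem:permute}
Let $I_1,\dots,I_n$ be open intervals of equal length whose closures are disjoint and lie in an open interval $I$. Every permutation of the $n^d$ cubes $I_{j_1}\times\dots\times I_{j_d}$ is realized by an element of $\cD(I^d)$ that is a translation on each cube.
\end{lemma}

\begin{proof}
It suffices to exchange two cubes that are adjacent in the $p_k$-direction. Write them as $S_1\times R$ and $S_2\times R$, where $S_1,S_2$ are squares in the $(p_k,p_{k'})$-plane. Take a slightly larger open rectangle $D$ around $\overline{S_1}\cup\overline{S_2}$ and a slightly larger open cube $R'$ around $\overline R$, so that $D\times R'$ lies in $I^d$ and misses the other cubes. Some compactly supported diffeomorphism of $D$ exchanges neighborhoods of $\overline{S_1}$ and $\overline{S_2}$ by translations. By Moser's argument we may take it to preserve area. It is then the time one map of a Hamiltonian $F_t$ with compact support in $D$. Let $\chi$ have compact support in $R'$ and equal $1$ on $R$. The time one map of the flow of $\chi F_t$ is the required map.
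\end{proof}

Now fix $\eta>0$ until the end of Step 5. We construct finite families $\cI_m$ and $\cJ_m$ of open subintervals of $(-1,1)$, for $m\geq0$, with these properties:
\begin{itemize}
\item the intervals in $\cI_m$ have equal lengths and disjoint closures;
\item $\cJ_{m-1}\subset\cJ_m$ and $\sum_{J\in\cJ_m}\sum_k\delta_k(J)<\eta$;
\item $\cI_m\cup\cJ_m$ covers $[-\frac12,\frac12]$.
\end{itemize}
Let $\cI_0$ consist of $(-\frac12,\frac12)$, and let $\cJ_0$ consist of short intervals around $\pm\frac12$, given by Lemma~\ref{lem:slab}. At stage $m\geq1$, choose an odd number $n_m\geq3$ and divide each $I\in\cI_{m-1}$ into $n_m$ equal parts. Form $\cJ_m$ by adding a short interval around each division point, again by Lemma~\ref{lem:slab}. Then form $\cI_m$ by shrinking all of the parts about their centers by the same sufficiently small amount.

For even $m$, we take $n_m$ so large that the first part of each $I$ lies in an interval of $\cJ_{m-1}$. This is possible because the left endpoint of $I$ lies in such an interval. For odd $m$, we let $n_m$ take each odd value $\geq3$ infinitely often.

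A \textbf{cube of level $m$} is a product of $d$ intervals from $\cI_m$. A cube of level $m-1$ contains $L_m=n_m^d$ cubes of level $m$, its \textbf{children}. Number them $0,\dots,L_m-1$ in the same way in every cube, with child $0$ the product of the first parts. By Lemma~\ref{lem:permute}, the translation between two cubes $Q,Q'$ of the same level extends to an element of $G$. We use it to identify $G(Q)$ with $G(Q')$ and $\cN(Q)$ with $\cN(Q')$.

A \textbf{wall} is a slab over an interval in some $\cJ_m$. Let $\cW$ be the normal subgroup of $\cN$ generated by the $\cN(A)$ with $A$ a wall. An element of $\cW$ can be written with at most one factor for each wall, so
\begin{equation}\label{eq:wall}
\|w\|\leq\eta\qquad\text{for all }w\in\cW.
\end{equation}
When $m$ is even, child $0$ of every cube of level $m-1$ lies in a wall.

Let $s<m$, and let $\pi=(\pi_R)$ be a family of permutations of $\{0,\dots,L_m-1\}$ indexed by the cubes $R$ of level $s$. A \textbf{shuffle} for $\pi$ is an element of $G(\Omega)$ with the following property: for each $R$ and each cube of level $m-1$ in $R$, it translates child $j$ to child $\pi_R(j)$, for all $j$.

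\begin{lemma}\label{lem:shuffle}
There are numbers $\epsilon(s,m)$, tending to $0$ as $m\to\infty$ for each $s$, such that every family $\pi$ of even permutations has a shuffle $a$ with $|a|\leq\epsilon(s,m)$.
\end{lemma}

\begin{proof}
Fix $s$. For each $m>s$ and each permutation of the children, use Lemma~\ref{lem:permute} to choose one compactly supported diffeomorphism of a cube of level $m-1$ that realizes it. Placing translates of these maps on all the cubes of level $m-1$ defines a shuffle $a_m(\kappa)$ for every family $\kappa$, even or not. These shuffles tend to the identity as $m\to\infty$.

If $l>m$, then $a_l(\lambda)$ is supported in the cubes of level $m$, and it is the same on all of those that lie in a given $R$. The map $a_m(\kappa)$ permutes these cubes by translations. Hence $a_m(\kappa)$ and $a_l(\lambda)$ commute.

Every even permutation is a commutator in the symmetric group \cite{Ore}. So we can write $\pi_R=[\kappa_R,\lambda_R]$ and take $a=[a_m(\kappa),a_m(\lambda)]$. Let $\epsilon(s,m)$ be the largest of the finitely many resulting values of $|a|$. It tends to $0$ by Lemma~\ref{lem:comm}.
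\end{proof}

\subsection{Step 3: Diagonalization}

\begin{definition}
A \textbf{pattern of level $m$} is a null sequence $x=\prod_Qx_Q$, where $Q$ runs over the cubes of level $m$ and $x_Q\in\cN(Q)$. It is \textbf{periodic} if all of the $x_Q$ are equal under our identifications. It is \textbf{locally periodic} if they are equal on the children of each cube of level $m-1$. It is \textbf{$\theta$-sparse} if each cube of level $m-1$ has at most $\theta L_m$ children with $x_Q\neq1$.
\end{definition}

\begin{lemma}\label{lem:periodic}
There is an $s$ such that every periodic pattern $x$ of level $s$ satisfies $\|x\|\leq2\eta$.
\end{lemma}

\begin{proof}
Let $P_m$ be the group of products $\prod_Qg_Q$ over the cubes of level $m$ in which the $g_Q\in G(Q)$ are all equal. It is closed in $G$, since convergence of such products implies convergence of their factors. The groups $P_m$ are nested and shrink to the identity. By Lemmas~\ref{lem:nested} and~\ref{lem:shuffle} we can choose an even $s\geq2$ such that $\epsilon(0,s)<\eta/4$, and such that every $g\in P_{s-1}$ has $|gk|<\eta/4$ for some $k\in P_s$.

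The cycle $j\mapsto j+1 \pmod{L_s}$ is even, because $L_s$ is odd. Let $a$ be a shuffle for it with $|a|<\eta/4$. Since $a$ commutes with $P_s$, for $g$ and $k$ as above we have
\[
|[g,a]|=|[gk,a]|<\eta.
\]
Now let $x$ be equal to $y$ on every cube of level $s$. Let $X$ be the pattern that equals $y^j$ on child $j$ of every cube of level $s-1$. Its late terms lie in $P_{s-1}$, so $|[X,a]|\leq\eta$. The pattern $[X,a]$ equals $y$ on child $j$ for all $j\neq0$. As $s$ is even, each child $0$ lies in a wall. Thus $x\equiv[X,a]$ modulo $\cW$, and we conclude by \eqref{eq:wall}.
\end{proof}

\subsection{Step 4: Coding}

We first check that errors on a small proportion of the cubes are harmless.

\begin{lemma}\label{lem:sparse}
There is a $\theta>0$ such that, for all large $m$, every $\theta$-sparse pattern $x$ of level $m$ satisfies $\|x\|\leq3\eta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:baire} there is an even $t\geq2$ such that the closure of $\{u\in G(B):|u|<\eta\}$ contains $\prod_RG(R)$, where $R$ runs over the cubes of level $t-1$. Put $\theta=1/L_t$ and let $m>t$.

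Call $Q$ occupied if $x_Q\neq1$. In each $R$, the number of occupied cubes is at most the number of cubes of level $m$ inside child $0$ of $R$. Apply Lemma~\ref{lem:permute} to the cubes of level $m$ in each $R$. This gives an element of $\prod_RG(R)$ that maps the closure of every occupied cube into a child $0$ of level $t$, and hence into a wall. Mapping these closures into walls is an open condition, so some $u\in G(B)$ with $|u|<\eta$ does so too. Then $uxu^{-1}\in\cW$.
\end{proof}

The next lemma stores any number of free generators in three lists. Each generator can be read off from almost every position, once one of the lists has been permuted. The point is that the number of lists does not depend on the number of generators.

\begin{lemma}\label{lem:code}
Let $q\geq1$ and $\theta>0$. For all large $L$ there are words $\alpha_j,\beta_j,\gamma_j$ in the letters $y_1,\dots,y_q$, for $0\leq j<L$, and even permutations $\pi_1,\dots,\pi_q$ of $\{0,\dots,L-1\}$, such that for each $r$ the equation
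\[
y_r=\alpha_j^{-1}\,\gamma_{\pi_r(j)}\,\beta_j^{-1}
\]
holds in the free group for all but at most $\theta L$ values of $j$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $\sqrt{q/\ell}<\theta/2$. Let $\Theta$ be the set of pairs $(w,c)$, where $w$ is a positive word of length $\ell$ and $1\leq c\leq\ell$. For such a pair, let $\alpha$ be the part of $w$ before its $c$th letter, let $\beta$ be the part after that letter, and let $\gamma=w$.

Fix $r$, and let $n(v)$ be the number of occurrences of $y_r$ in a positive word $v$ of length $\ell$. Then $\gamma=v$ for exactly $\ell$ elements of $\Theta$, while $\alpha y_r\beta=v$ for exactly $q\,n(v)$ elements. So there is a permutation $\pi$ of $\Theta$ such that $\gamma\circ\pi=\alpha y_r\beta$ outside a set of size at most
\[
\sum_v|q\,n(v)-\ell|\leq q^\ell\sqrt{q\ell}<\frac\theta2\,\#\Theta.
\]
The first inequality holds because, for uniformly random $v$, the quantity $q\,n(v)$ has mean $\ell$ and variance $(q-1)\ell$.

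Now fill $\{0,\dots,L-1\}$ with disjoint copies of $\Theta$, leaving fewer than $\#\Theta$ positions over, and put arbitrary words in those. Let $\pi_r$ act as $\pi$ on each copy, and compose it with a transposition if it is odd. The equation fails at no more than $\theta L/2+\#\Theta+2$ positions.
\end{proof}

\begin{lemma}\label{lem:local}
There is an $L\geq2/\theta$, equal to $L_m$ for infinitely many $m$, with the following property. If $m$ is large and $L_m=L$, then every locally periodic pattern $x$ of level $m$ satisfies $\|x\|\leq10\eta$.
\end{lemma}

\begin{proof}
Take $s$ from Lemma~\ref{lem:periodic} and $\theta$ from Lemma~\ref{lem:sparse}. Let $R_1,\dots,R_q$ be the cubes of level $s$. Let $L\geq2/\theta$ be the $d$th power of an odd number $\geq3$, and large enough for Lemma~\ref{lem:code}. Let $m>s$ satisfy $L_m=L$ and $2\epsilon(s,m)\leq\eta$, and be large enough for Lemma~\ref{lem:sparse}.

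Let $Y$ be the product of the groups $\cN(Q)$ over those cubes $Q\subset R_1$ of level $m$ that are numbered $0$. Translations identify the group of patterns of level $m$ with the group of functions
\[
\{1,\dots,q\}\times\{0,\dots,L-1\}\to Y,
\]
where the value at $(r,j)$ records the pattern on the children numbered $j$ inside $R_r$. A function that does not depend on $r$ is a periodic pattern of level $s$. Our pattern $x$ does not depend on $j$, so it has the form $(r,j)\mapsto y_r$ for some $y_1,\dots,y_q\in Y$.

Substitute these elements into the words of Lemma~\ref{lem:code}. This gives patterns $\alpha,\beta,\gamma$ with values $\alpha_j,\beta_j,\gamma_j$ at $(r,j)$. By Lemma~\ref{lem:periodic}, each of $\|\alpha\|,\|\beta\|,\|\gamma\|$ is at most $2\eta$. Let $a$ be a shuffle for $(\pi_1,\dots,\pi_q)$ with $2|a|\leq\eta$. The pattern $a^{-1}\gamma a$ has value $\gamma_{\pi_r(j)}$ at $(r,j)$. Hence $x$ differs from $\alpha^{-1}(a^{-1}\gamma a)\beta^{-1}$ by a $\theta$-sparse pattern, and $\|x\|\leq6\eta+\eta+3\eta$.
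\end{proof}

\subsection{Step 5: Wrapping Up}

\begin{proof}[Proof of Proposition~\ref{prop:main} for symplectic and volume forms]
Let $\xi=\lim\hat x_i$. Take $L$ from Lemma~\ref{lem:local} and consider large $m$ with $L_m=L$. For $2\leq j<L$, let $a_j$ be a shuffle of the cubes of level $m$ for the $3$-cycle $0\mapsto j\mapsto1\mapsto0$, with $|a_j|\leq\epsilon(0,m)$. The number $|[a_j,x]|$ is the distance from $[\hat a_j,\xi]$ to the identity, so it tends to $0$ as $m\to\infty$. Since $L$ is fixed, we can fix $m$ so large that Lemmas~\ref{lem:sparse} and~\ref{lem:local} apply and that
\[
x'=[a_2,x]\,[a_3,x]\cdots[a_{L-1},x]\;x
\]
satisfies $\|x\|\leq\|x'\|+\eta$.

Let $F$ be the complement in $\overline\Omega$ of the cubes of level $m$. It is compact, it is covered by walls, and it is invariant under every $a_j$. Choose $\rho$ smaller than the distance between any two cubes of level $m$. Choose it also so that, whenever $U\subset\Omega$ has diameter less than $\rho$ and meets $F$, each of the sets $U,a_2(U),\dots,a_{L-1}(U)$ lies in a wall. A subset of $\Omega$ of diameter less than $\rho$ that misses $F$ lies in a single cube. Since $x$ is fragmentable, reordering its factors gives
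\[
x=y\,w,
\]
where $y$ is a pattern of level $m$, and where $w$ and all of the $a_jwa_j^{-1}$ lie in $\cW$. Therefore $x'$ is congruent modulo $\cW$ to the pattern
\[
y'=[a_2,y]\,[a_3,y]\cdots[a_{L-1},y]\;y.
\]

Fix a cube of level $m-1$, and let $y^{(0)},\dots,y^{(L-1)}$ be the values of $y$ on its children. On child $j\geq2$, the commutator $[a_j,y]$ equals $y^{(0)}(y^{(j)})^{-1}$ and the other commutators are trivial. So $y'$ equals $y^{(0)}$ on every child $j\geq2$. Thus $y'$ is the product of a locally periodic pattern and a pattern supported on the children numbered $0$ and $1$. The latter is $\theta$-sparse because $L\geq2/\theta$. We get $\|x'\|\leq\eta+10\eta+3\eta$, and so $\|x\|\leq15\eta$. As $\eta$ was arbitrary, $\|x\|=0$.
\end{proof}

\subsection{Contact Structures}\label{ssec:contact}

Contact diffeomorphisms can shrink balls, so here Steps 3 and 4 are not needed.

\begin{proof}[Proof of Proposition~\ref{prop:main} for contact structures]
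Write $d=2n+1$, and let the contact form on the chart be $dp_d-\sum_{i\leq n}p_{n+i}\,dp_i$. Translations in the directions $p_1$ and $p_d$ are contact flows, and we can cut them off by cutting off their contact Hamiltonians. So Lemma~\ref{lem:slab} holds for $k=1$ with the same proof, sliding in the direction $p_d$.

View $\R^d$ as the Heisenberg group with its Carnot--Carath\'eodory metric, so that left translations and dilations are contact maps. Given a small $r>0$, cover $\overline\Omega$ by the open balls $V_j\subset B$ of radius $r$ about the points of a maximal $r$-separated subset of $\overline\Omega$. By comparing volumes, each ball meets fewer than $\kappa$ others, where $\kappa$ depends only on $d$. So the balls fall into $\kappa$ families, each consisting of disjoint balls. Given $\eta>0$, use Lemma~\ref{lem:baire} to take $r$ so small that, for each family, $\prod_jG(V_j)$ lies in the closure of $\{u\in G(B):|u|<\eta\}$. Then choose slabs $B_1(J_j)$ containing the centers of the balls, with $\sum_j\delta_1(J_j)\leq\eta$.

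Since $x$ is fragmentable, it is a product of $\kappa$ null sequences, each lying in $\prod_j\cN(V_j)$ for one family. Let $y=\prod_jy_j$ be one of them. Cutting off the dilation flow about the center of $V_j$ gives an element of $G(V_j)$ that maps a given compact subset of $V_j$ into $B_1(J_j)$. Approximating the product of these maps, we find $u\in G(B)$ with $|u|<\eta$ and $uy_ju^{-1}\in\cN(B_1(J_j))$ for all $j$. Hence $\|y\|\leq3\eta$ and $\|x\|\leq3\kappa\eta$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

\begin{thm}\label{thm:centralize}
The discontinuity group $N$ commutes with $\hat h$ for every $h\in\Gmin$.
\end{thm}

\begin{proof}
Let $\nu\in N$, and write $\nu=\lim\hat f_i$ with $f\in\cN$. For $h\in\cD(\Omega)$, the sequence $x=[f,h]$ is fragmentable by Lemma~\ref{lem:frag}, and $\hat x_i\to[\nu,\hat h]$. By Proposition~\ref{prop:main} there are $e_i\in E$ with $\hat x_i\hat e_i\to1$. Hence
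\[
[\nu,\hat h]\in A:=\widehat{G(B)}\cap\widehat E.
\]
The groups $\widehat{G(B)}$ and $\widehat E$ commute, so $A$ is central in $\widehat{G(B)}$. The identity $[\nu,ab]=[\nu,a]\,a[\nu,b]a^{-1}$ now shows that $h\mapsto[\nu,\hat h]$ is a homomorphism from $\cD(\Omega)$ to the abelian group $A$. It is therefore trivial on $[\cD(\Omega),\cD(\Omega)]$.

We have shown that $\{h\in G:\hat h\text{ commutes with }N\}$ is a nontrivial subgroup of $G$. It is normal, because $N$ is normal in $\widehat G$. So it contains $\Gmin$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $H$ is Polish, and it suffices to prove continuity at the identity. Let $g_i\to1$, and write $\hat g_i=s_i\nu_i$ as in Lemma~\ref{lem:open}. By Theorem~\ref{thm:centralize},
\[
\hat g_i\hat h\hat g_i^{-1}=s_i\hat hs_i^{-1}\to\hat h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
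Since $M$ is closed, $\Gmin$ contains $\cD(M)$ and is dense in $G$. So a nontrivial homomorphism from $G/\Gmin$ to a separable group gives a discontinuous homomorphism on $G$.

Conversely, suppose that there is no such homomorphism, and let $\phi:G\to H$ be given with $H$ Polish. The centralizer $C$ of $N$ in $\widehat G$ is closed and normal. The homomorphism $G\to\widehat G/C$ has dense image, and it kills $\Gmin$ by Theorem~\ref{thm:centralize}. So it is trivial, and $N$ is central in $\widehat G$. The commutator map of $\widehat G$ therefore descends along the open map $\widehat G\times\widehat G\to G\times G$. In other words, $(g,h)\mapsto[\hat g,\hat h]$ is continuous on $G\times G$.

The group $G/\Gmin$ is perfect, since a nontrivial abelian group has a nontrivial homomorphism to the circle. The group $\Gmin$ is generated by perfect subgroups. Hence $G$ is perfect. It follows that the graph of $\phi$ is a countable union of continuous images of the spaces $G^{2k}$. So the graph is analytic, and $\phi$ is continuous.
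\end{proof}

\section{Surfaces}

In this section $\Sigma$ is a closed surface with an area form and $G=\cHam(\Sigma)$. This group is the kernel of the mass flow homomorphism (see \cite[Section 2.3]{CHMSS1}). Fathi's fragmentation theorem \cite[Section 6]{Fat} says that if $D_1,\dots,D_n$ are open disks covering $\Sigma$, then $G$ is generated by the subgroups $G(D_i)$; see also \cite{Ser}.

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $Z$ be the intersection of $N$ with the center of $\widehat G$. We show that $N=Z$.

Choose the disks so small that for all $i,j$ some $h\in\Ham(\Sigma)$ moves $D_i$ off $D_j$. Let $\nu\in N\cap\widehat{G(D_i)}$. With $h$ as above, Theorem~\ref{thm:centralize} gives
\[
\nu=\hat h\nu\hat h^{-1}\in\widehat{G(hD_i)},
\]
so $\nu$ commutes with $\widehat{G(D_j)}$. This holds for every $j$, and these groups generate a dense subgroup of $\widehat G$. Hence $\nu\in Z$.

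By Lemma~\ref{lem:open}, the homomorphism $G\to\widehat G/Z$ is now continuous on each $G(D_i)$. As these closed subgroups generate $G$, its graph is analytic, so it is continuous. Every element of $N$ is a limit of $\hat g_i$ with $g_i\to1$, and therefore $N=Z$. Since $\phi(G)$ is dense, this means that $N\subset\{1\}\times Z(H)$. The theorem follows from Lemma~\ref{lem:open}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:actions}]
The homeomorphism group of a compact metric space is Polish, and so is the unitary group of a separable Hilbert space with the strong topology. Regard $N$ as a subgroup of the target. It commutes with the image of $\Gmin$ by Theorem~\ref{thm:centralize}. If $G=\cHam(\Sigma)$, it commutes with the image of $G$ by the proof above. So $N$ is trivial in case (i) and consists of scalars in case (ii). Now apply Lemma~\ref{lem:open}.
\end{proof}

\subsection{Failure of Automatic Continuity}

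Give $S^2$ area one. Recall that a function $\mu$ on a group is a \textbf{quasimorphism} of defect at most $D$ if $|\mu(gh)-\mu(g)-\mu(h)|\leq D$ for all $g,h$.

\begin{thm}[{\cite[Theorems 7.6 and 7.7]{CHMSS1}, \cite[Sections 1.2 and 2.2]{CHMSS2}}]\label{thm:links}
There are quasimorphisms $\mu_k:\Ham(S^2)\to\R$, for $k\geq1$, such that:
\begin{enumerate}[(i)]
\item $\mu_k$ has defect at most $2/k$, and $\mu_k(1)=0$;
\item $\mu_k(g)\to0$ as $k\to\infty$, for each $g$;
\item each difference $\mu_l-\mu_k$ extends continuously to $\cHam(S^2)$;
\item if $g$ is the time one map of a function $F$ supported in a round disk of area less than $1/(k+1)$, then $\mu_k(g)=-\int F$.
\end{enumerate}
\end{thm}

Part (iv) is the Lagrangian control property, applied to $F-\int F$ and to $k$ parallel circles that miss the disk and cut the sphere into pieces of equal area.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
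We choose integers $k_1<l_1<k_2<l_2<\cdots$ and elements $g_i\in\Ham(S^2)$ by induction. Take $k_i\geq2^i$ larger than the integers chosen so far. Let $g_i$ be generated by a function of integral one supported in a round disk of area less than $1/(k_i+1)$. Thus $\mu_k(g_i)=-1$ for all $k\leq k_i$. Then take $l_i>k_i$ so that $|\mu_l(g_j)|\leq2^{-i-3}$ for all $l\geq l_i$ and all $j\leq i$. Note that $g_i\to1$.

Let $q_i$ be the continuous extension of $\mu_{l_i}-\mu_{k_i}$ to $G=\cHam(S^2)$. It has defect at most $4/k_i$. We have $q_i(g_j)=0$ for $i<j$, while $q_j(g_j)\geq15/16$ and $|q_i(g_j)|\leq3\cdot2^{-i-3}$ for $i>j$. So
\begin{equation}\label{eq:sum}
\sum_iq_i(g_j)\geq\frac34\qquad\text{for all }j.
\end{equation}
The series
\[
c(g,h)=\sum_i\big(q_i(gh)-q_i(g)-q_i(h)\big)
\]
converges absolutely and uniformly, so it defines a continuous $2$-cocycle on $G$. Let $H$ be the Polish group $\R\times G$ with multiplication
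\[
(s,g)(t,h)=(s+t+c(g,h),\,gh).
\]
Extend summation from $\ell^1$ to a linear functional $\Lambda$ on the space of all real sequences, and put $Q(g)=\Lambda(q_1(g),q_2(g),\dots)$. Then $Q(gh)=Q(g)+Q(h)+c(g,h)$, so $\phi(g)=(Q(g),g)$ is a homomorphism from $G$ to $H$. By \eqref{eq:sum}, the sequence $\phi(g_j)$ does not tend to the identity. Thus $\phi$ is discontinuous on $\Ham(S^2)$.

Finally, $\Ham(S^2)$ is perfect, so every homomorphism from $G$ into $Z(H)$ is trivial on it. The product of such a homomorphism with a continuous one is continuous on $\Ham(S^2)$, and so it cannot equal $\phi$.
\end{proof}

\end{document}
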